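\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\pow}{pow}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\frI}{I}
\DeclareMathOperator{\frD}{D}

\begin{document}

\title{\bfseries Sections of Poisson-Laguerre tessellations:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
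\maketitle

\begin{abstract}
Gusakova and in Wolde-L\"ubke proved that an $\ell$-dimensional section of the Poisson-Laguerre tessellation of $\RR^d$ with admissible height density $f$ is a normal Poisson-Laguerre tessellation, whose height density is a multiple of the fractional integral of $f$ of order $(d-\ell)/2$. We give a short, self-contained proof of this theorem, including the existence of both tessellations. It rests on enclosing a paraboloid between a steeper and a flatter one. We also give a short derivation of their formula for the typical cell of the dual tessellation.
\end{abstract}

\tableofcontents

\section{Introduction}

The Poisson-Voronoi tessellation is a basic model of stochastic geometry \cite[Chapter 10]{SW}, but the class of Voronoi tessellations is not closed under taking affine sections. The larger class of Laguerre tessellations is. Here each generator $x=(v,h)\in\RR^d\times\RR$ consists of a nucleus $v$ and a height $h$, and a point $w\in\RR^d$ is assigned to the generators minimizing
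\[
  \pow(w,x):=\|w-v\|^2+h .
\]
One may picture a crystal born at place $v$ and time $h$, which reaches $w$ at time $\pow(w,x)$.

Laguerre tessellations of independently marked Poisson processes were studied by Lautensack and Zuyev \cite{LZ}. Gusakova, Kabluchko and Th\"ale \cite{GKT} determined the sections of the $\beta$-, $\beta'$- and Gaussian-Voronoi tessellations. Gusakova and in Wolde-L\"ubke \cite{GW} then considered Poisson generators with intensity $\gamma f(h)\dd v\dd h$ for a general admissible function $f$ on an interval $E$. Their sectional theorem \cite[Theorem 4.1]{GW} says that this class is closed under affine sections and identifies the new height density. Analogues in curved spaces appear in \cite{GS,Sp}.

The algebra behind the theorem is well known. By Pythagoras' theorem, a generator acts on a subspace as its projection does, once the squared distance to the subspace is added to its height. This is used in \cite{GKT}; see also \cite[Section 6]{JJV} for a direct treatment of hyperplane sections with positive heights. The difficulty lies elsewhere. One has to show that both diagrams are tessellations. Moreover, if $b:=\sup E$ is finite, the projected generators have infinite density above height $b$, and one has to show that those above this height can be discarded. In \cite{GW} this takes a separate analysis of three types of intervals, a covering by boxes, a Borel-Cantelli argument, deterministic results from \cite{La,Sch}, and a truncation result \cite[Proposition 3.14]{GW} proved by an integral-geometric change of variables. We know of no other proof for finite $b$.

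In this article we obtain the full sectional theorem (Theorem \ref{thm:section}) from the pair of inclusions \eqref{eq:sandwich}. The left inclusion shows that every point of space is reached strictly before time $b$. The right one shows that locally only finitely many generators compete up to any time $t<b$. The diagram then looks locally like a union of orthants, which yields all properties of a normal tessellation at once. We keep the strict bound by $b$ as part of the existence theorem, and this makes a truncation result unnecessary. All codimensions are treated in one step, and the only tools are the basic properties of Poisson processes listed in Section \ref{sec:poisson}.

Several ingredients have precedents. A union bound over a grid is a standard device in random covering, and it also occurs in \cite{GW}. Flattened paraboloids are used there in the case $b=\infty$. Requiring finitely many competitors only below a suitable threshold is the approach of Spanos \cite{Sp} in curved spaces. Our contribution is to combine these ideas so that the remaining machinery is not needed.

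Section 2 fixes the notation. The tessellation is constructed in Section 3, and the sectional theorem is proved in Section 4. Section 5, which is not needed for that theorem, treats the other principal result of \cite{GW}, on the typical dual cell. There a Laplace transform replaces two Blaschke-Petkantschin formulas, and a factor $2$ in a normalizing constant is corrected.

\section{Preliminaries}

\subsection{Notation and tessellations}

Points of $\RR^d\times\RR$ are written $x=(v,h)$, $x'=(v',h')$, $x_i=(v_i,h_i)$. For $c>0$, $z\in\RR^d$ and $t\in\RR$ let
\[
  \Pi_c(z,t):=\{(v,h)\colon c\|v-z\|^2+h<t\}.
\]
Thus $x\in\Pi_1(w,t)$ means $\pow(w,x)<t$.

A \emph{tessellation} is a locally finite covering of $\RR^d$ by convex polytopes, called cells, with non-empty and pairwise disjoint interiors. It is \emph{normal} if any two cells are disjoint or meet in a common face, and every $k$-dimensional face of a cell lies in exactly $d+1-k$ cells.

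\subsection{Poisson point processes}\label{sec:poisson}

Let $\eta$ be a Poisson process on a Euclidean space with $\sigma$-finite diffuse intensity measure $\Lambda$. It has no multiple points, and we identify it with its set of points. We use two standard facts \cite[Theorems 4.4, 5.1 and 5.2]{LP}. First, restrictions and measurable images of $\eta$ are Poisson processes, whose intensity measures are the corresponding restrictions and images of $\Lambda$. Second, for measurable $g\ge0$ the Mecke formula
\[
  \EE\sum_{\substack{x_1,\dots,x_m\in\eta\\ \text{distinct}}}g(x_1,\dots,x_m,\eta)
  =\int\EE\, g(x_1,\dots,x_m,\eta\cup\{x_1,\dots,x_m\})\dd\Lambda^m
\]
holds. In particular, almost surely no $m$-tuple of distinct points of $\eta$ lies in a given $\Lambda^m$-null set.

\subsection{Fractional integrals and derivatives}

For measurable $f\colon\RR\to[0,\infty]$ and $\alpha>0$ put
\[
  (\frI^\alpha f)(p):=\frac1{\Gamma(\alpha)}\int_{-\infty}^p f(h)(p-h)^{\alpha-1}\dd h ,
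\]
and let $\frI^0f:=f$. Tonelli's theorem gives $\frI^\alpha\frI^\beta=\frI^{\alpha+\beta}$, and polar coordinates give
\begin{equation}\label{eq:polar}
  \int_{\RR^k}f(p-\|y\|^2)\dd y=\pi^{k/2}(\frI^{k/2}f)(p).
\end{equation}
For $\beta\ge1$ the function $\frI^\beta f$ is non-decreasing. Hence, for $1\le\beta\le\alpha$ and $p<q$, we have $(\frI^\alpha f)(q)\ge(\frI^\beta f)(p)\,(q-p)^{\alpha-\beta}/\Gamma(\alpha-\beta+1)$. It follows that
\begin{equation}\label{eq:lower}
  \frI^\alpha f<\infty\text{ on }(-\infty,b)
  \quad\Longrightarrow\quad
  \frI^\beta f<\infty\text{ on }(-\infty,b)\text{ for }1\le\beta\le\alpha .
\end{equation}
The fractional derivative of order $\alpha\ge0$, needed only in Section 5, is $\frD^\alpha f:=(\frI^{n-\alpha}f)^{(n)}$ with $n=\lceil\alpha\rceil$.

\section{Construction of Poisson-Laguerre tessellations}

\subsection{Deterministic Laguerre diagrams}

Let $A\subset\RR^d\times\RR$ be countable. The \emph{Laguerre cell} of $x\in A$ is
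\[
  C(x,A):=\{w\in\RR^d\colon \pow(w,x)\le\pow(w,x')\text{ for all }x'\in A\},
\]
and the \emph{Laguerre diagram} $\cL_d(A)$ consists of the cells with non-empty interior. We write $S(w):=\{x\in A\colon w\in C(x,A)\}$ for the set of minimizers at $w$. The next lemma is a local version of criteria from \cite{La,Sch}.

\begin{lemma}\label{lm:det}
Assume the following.
\begin{itemize}
\item[\rm(R1)] Each point of $\RR^d$ has a neighbourhood $U$ for which there is a finite set $A_U\subset A$ with $\emptyset\ne S(w)\subset A_U$ for all $w\in U$.
\item[\rm(R2)] For each $w$, the nuclei of the elements of $S(w)$ form an affinely independent family.
\item[\rm(R3)] Each open half-space of $\RR^d$ contains the nucleus of an element of $A$.
\end{itemize}
Then every non-empty cell has interior points, and $\cL_d(A)$ is a normal tessellation. Its vertices are the points $w$ with $\#S(w)=d+1$.
\end{lemma}

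\subsection{Poisson-Laguerre tessellations}

Let $E$ be an interval of the form $[a,\infty)$, $(-\infty,b)$ or $\RR$. In all three cases we write
\[
  b:=\sup E\in\RR\cup\{\infty\}.
\]
Let $f\ge0$ be locally integrable on $E$ and zero outside $E$. We exclude the trivial case that $f=0$ almost everywhere.

\begin{definition}[{\cite[Definition 3.4]{GW}}]
The function $f$ is \emph{admissible} in dimension $d$ if
\begin{itemize}
\item[(F1)] $(\frI^{d/2+1}f)(t)<\infty$ for all $t<b$, and
\item[(F2)] in case $b<\infty$, there is $\varepsilon>0$ with $(\frI^{d/2+1}f)(b-1/n)\ge n^\varepsilon$ for all large integers $n$.
\end{itemize}
\end{definition}

For $\gamma>0$ let $\eta=\eta_{f,\gamma}$ be a Poisson process on $\RR^d\times\RR$ with intensity measure $\Lambda=\gamma f(h)\dd v\dd h$, and set $\cL_{d,\gamma}(f):=\cL_d(\eta)$. Each cell is a countable intersection of closed sets depending measurably on $\eta$, and so is a random closed set. Part (b) of the following theorem contains \cite[Theorem 3.3]{GW}.

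\begin{theorem}\label{thm:exist}
Let $d\ge1$, $\gamma>0$ and let $f$ be admissible in dimension $d$. Almost surely,
\begin{itemize}
\item[\rm(a)] for every $w\in\RR^d$ there is $x\in\eta$ with $\pow(w,x)<b$;
\item[\rm(b)] $\eta$ satisfies {\rm(R1)--(R3)}, so that $\cL_{d,\gamma}(f)$ is a normal tessellation and consists of all non-empty cells.
\end{itemize}
\end{theorem}

\subsection{Proofs}

\begin{proof}[Proof of Lemma \ref{lm:det}]
Differences of powers are affine functions:
\begin{equation}\label{eq:affine}
  \pow(w+u,x')-\pow(w+u,x)=\pow(w,x')-\pow(w,x)-2\langle u,v'-v\rangle .
\end{equation}
So the cells $C(x):=C(x,A)$ are closed and convex, and by (R1) they form a locally finite covering. If $C(x)$ contained a ray with direction $u$, then \eqref{eq:affine} would force $\langle u,v'-v\rangle\le0$ for all $x'\in A$, contrary to (R3). Hence the cells are compact.

Fix $w\in C(x)$ and put $m:=\#S(w)-1$. By (R1) and continuity, $S(w+u)\subset S(w)$ for small $u$. For such $u$, \eqref{eq:affine} gives
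\[
  w+u\in C(x)\iff\langle u,v'-v\rangle\le0\ \text{ for all }x'\in S(w)\setminus\{x\}.
\]
By (R2) these $m$ vectors $v'-v$ are linearly independent. Thus, in suitable affine coordinates with origin $w$, the cell coincides near $w$ with
\[
  [0,\infty)^m\times\RR^{d-m}.
\]
Consequently $C(x)$ has interior points, and these lie in no other cell, because they have $m=0$. Also, $C(x)$ has at most one extreme point near $w$. By compactness it has finitely many extreme points, so it is a polytope. The face containing $w$ in its relative interior has dimension $d-m$.

The set $C(x)\cap C(x')$ is the zero set in $C(x)$ of the affine function $\pow(\cdot,x')-\pow(\cdot,x)$, which is non-negative on $C(x)$. So it is empty or a face of $C(x)$, and likewise of $C(x')$. Therefore a cell containing a relative interior point $w$ of a $k$-face contains that whole face. The number of such cells is $\#S(w)=m+1=d-k+1$.
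\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Put $M(t):=\gamma\pi^{d/2}(\frI^{d/2+1}f)(t)$. The slice of $\Pi_c(z,t)$ at height $h<t$ is a ball of radius $\sqrt{(t-h)/c}$, so
\begin{equation}\label{eq:mean}
  \Lambda(\Pi_c(z,t))=c^{-d/2}M(t).
\end{equation}
Applying the inequality $\|y+y'\|^2\le2\|y\|^2+2\|y'\|^2$ to $v-w$ and to $v-z$, we get
\begin{equation}\label{eq:sandwich}
  \boxed{\ \Pi_2(z,t-2s)\subset\Pi_1(w,t)\subset\Pi_{1/2}(z,t+s)\quad\text{whenever }\|w-z\|^2\le s.\ }
\end{equation}

\emph{Assertion} (a). For $b=\infty$ this holds because $\Lambda$ has infinite mass, so that $\eta\ne\emptyset$. Let $b<\infty$, and divide a unit cube into $n^d$ congruent cubes, where $n\ge d$. Each point $w$ of the unit cube satisfies $\|w-z\|^2\le1/(2n)$ for one of the $n^d$ centres $z$. If $\eta$ misses $\Pi_1(w,b)$, then by \eqref{eq:sandwich} it misses $\Pi_2(z,b-1/n)$. So the failure of (a) somewhere in the unit cube implies an event of probability at most
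\begin{equation}\label{eq:grid}
  n^d\exp\big(-2^{-d/2}M(b-1/n)\big).
\end{equation}
This tends to $0$ by (F2), and countably many unit cubes cover $\RR^d$.

\emph{Condition} (R1). By \eqref{eq:mean} and (F1), almost surely $\eta\cap\Pi_{1/2}(z,q)$ is finite for all $z\in\QQ^d$ and all rational $q<b$. Given $w_0\in\RR^d$, use (a) to choose $x_0\in\eta$ and rationals $t,q$ with $\pow(w_0,x_0)<t<q<b$. Then choose $z\in\QQ^d$ with $\|w_0-z\|^2<q-t$. For all $w$ in a neighbourhood of $w_0$ we still have $\pow(w,x_0)<t$ and $\|w-z\|^2<q-t$, so by \eqref{eq:sandwich}
\[
  x_0\in\eta\cap\Pi_1(w,t)\subset\eta\cap\Pi_{1/2}(z,q).
\]
Thus the minimal power at $w$ is attained, and only within the finite set on the right.

\emph{Condition} (R2). If $v_0,\dots,v_d$ are affinely independent, the equations
\begin{equation}\label{eq:apex}
  \pow(w,x_i)=p,\qquad i=0,\dots,d,
\end{equation}
have exactly one solution $(w,p)$. Indeed, they form a linear system for $(w,p-\|w\|^2)$ whose matrix has rows $(2v_i,1)$. A further generator $x_{d+1}$ of given height satisfies $\pow(w,x_{d+1})=p$ only if $v_{d+1}$ lies on a certain sphere, which is a null set. By the Mecke formula, almost surely any $d+1$ points of $\eta$ have affinely independent nuclei, and no $d+2$ points have equal power at any $w$. As $\eta$ is infinite, (R2) follows.

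\emph{Condition} (R3). Every open half-space contains an axis-parallel orthant $O$ with apex in $\ZZ^d$. There are countably many such orthants. Each almost surely contains a nucleus, since $\Lambda(O\times\RR)=\infty$.
\end{proof}

\section{Affine sections of Poisson-Laguerre tessellations}

For a tessellation $T$ and an affine subspace $L$, let $T\cap L$ be the collection of non-empty intersections of the cells of $T$ with $L$. We now prove the sectional theorem \cite[Theorem 4.1]{GW}.

\begin{theorem}\label{thm:section}
Let $f$ be admissible in dimension $d$, let $\gamma>0$, and let $L\subset\RR^d$ be an affine subspace of dimension $\ell\in\{1,\dots,d-1\}$. Define
\[
  f_\ell(p):=\pi^{\frac{d-\ell}2}\big(\frI^{\frac{d-\ell}2}f\big)(p)\quad\text{for }p\in E,
  \qquad f_\ell(p):=0\quad\text{for }p\notin E .
\]
Then $f_\ell$ is admissible in dimension $\ell$, the diagram $\cL_{\ell,\gamma}(f_\ell)$ is almost surely a normal tessellation, and, up to isometry,
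\[
  \cL_{d,\gamma}(f)\cap L\overset{d}{=}\cL_{\ell,\gamma}(f_\ell).
\]
\end{theorem}

\begin{proof}
Put $k:=d-\ell$. On $(-\infty,b)$ we have $f_\ell=\pi^{k/2}\frI^{k/2}f$, since both sides vanish to the left of $E$. Hence
\[
  \frI^{\ell/2+1}f_\ell=\pi^{k/2}\frI^{d/2+1}f\qquad\text{on }(-\infty,b).
\]
So $f_\ell$ is non-trivial and inherits (F1) and (F2) from $f$. By \eqref{eq:lower} with $\beta=1$ it is locally integrable on $E$, and in particular finite almost everywhere. Thus $f_\ell$ is admissible, and Theorem \ref{thm:exist} applies to it in dimension $\ell$.

Since $\Lambda$ is invariant under rigid motions of $\RR^d$, we may take $L=\RR^\ell\times\{0\}\cong\RR^\ell$. Write $v=(u,y)\in\RR^\ell\times\RR^k$ and define
\[
  \Phi(u,y,h):=(u,h+\|y\|^2),\qquad B:=\{(u,y,h)\colon h+\|y\|^2<b\}.
\]
The image $\eta':=\Phi(\eta\cap B)$ is a Poisson process on $\RR^\ell\times\RR$. Substituting $p=h+\|y\|^2$ and using \eqref{eq:polar}, we find that its intensity has density
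\[
  (u,p)\mapsto\gamma\,\ind(p<b)\int_{\RR^k}f(p-\|y\|^2)\dd y=\gamma f_\ell(p).
\]
Hence $\cL_\ell(\eta')$ has the distribution of $\cL_{\ell,\gamma}(f_\ell)$.

For $w\in L$, Pythagoras' theorem gives $\pow(w,x)=\pow(w,\Phi(x))$. This number is at least $b$ if $x\notin B$, whereas the minimal power at $w$ is less than $b$ by Theorem \ref{thm:exist}(a). Therefore, almost surely, for all $x\in\eta$,
\[
  C(x,\eta)\cap L=
  \begin{cases}
    C(\Phi(x),\eta'),& x\in B,\\
    \emptyset,& x\notin B.
  \end{cases}
\]
By Theorem \ref{thm:exist}(b), both $\cL_d(\eta)$ and $\cL_\ell(\eta')$ consist of all non-empty cells. So $\cL_d(\eta)\cap L=\cL_\ell(\eta')$ almost surely.
\end{proof}

\begin{remark}
Condition (F2) was used only to make \eqref{eq:grid} arbitrarily small. Theorems \ref{thm:exist} and \ref{thm:section} therefore remain true if (F2) is replaced throughout by the weaker condition
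\[
  \limsup_{n\to\infty}\frac{(\frI^{d/2+1}f)(b-1/n)}{\log n}=\infty .
\]
\end{remark}

\section{Typical cell of the dual tessellation}

\subsection{Definition and stochastic representation}

Let $d\ge2$ and let $f$ be admissible. To a vertex $z$ of $\cL_{d,\gamma}(f)$ we attach the simplex $D(z):=\conv\{v\colon(v,h)\in S(z)\}$. These simplices are the cells of the dual tessellation; see \cite[Proposition 2]{Sch}. For $\nu\in\RR$ consider the measure
\[
  Q_\nu(\cdot):=\EE\sum_{\text{vertices }z\in[0,1]^d}\ind\big(D(z)-z\in\cdot\big)\Vol(D(z))^\nu
\]
on compact sets, and let $\alpha(f,\gamma,\nu)$ be its total mass. If this mass is positive and finite, then $\PP_{f,\gamma,\nu}:=Q_\nu/\alpha(f,\gamma,\nu)$ is the distribution of the \emph{$\nu$-weighted typical cell}.

For $y=(y_0,\dots,y_d)\in(\RR^d)^{d+1}$ let $\Delta(y)$ be the volume of $\conv(y):=\conv\{y_0,\dots,y_d\}$. We keep the notation $M=\gamma\pi^{d/2}\frI^{d/2+1}f$ and put
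\[
  K_r(p):=\int\Delta(y)^r\prod_{i=0}^df(p-\|y_i\|^2)\dd y\quad(r\in\RR),
\]
\[
  c_r:=\frac{\pi^{d(d+1)/2}}{(d!)^r}\prod_{k=1}^d\frac{\Gamma(\frac{k+r}2)}{\Gamma(\frac k2)}\quad(r\ge0).
\]
The next result is \cite[Theorem 5.1]{GW}, apart from the constant discussed in Remark \ref{rem:constant}.

\begin{theorem}\label{thm:typical}
Let $\nu\in\RR$ and $r:=\nu+1$, and assume that $0<\int_Ee^{-M(p)}K_r(p)\dd p<\infty$. Then
\[
  \alpha(f,\gamma,\nu)=\frac{2^d\gamma^{d+1}}{d+1}\int_Ee^{-M(p)}K_r(p)\dd p
\]
and
\begin{align*}
  \PP_{f,\gamma,\nu}(\cdot)=\frac{2^d\gamma^{d+1}}{(d+1)\alpha(f,\gamma,\nu)}
  \int_E\int&\ind(\conv(y)\in\cdot)\,e^{-M(p)}\\
  &\times\Delta(y)^r\prod_{i=0}^df(p-\|y_i\|^2)\dd y\dd p .
\end{align*}
If, in addition, $r\ge0$ and $\frI^{d/2+\lceil r/2\rceil}f<\infty$ on $E$, then
\begin{equation}\label{eq:K}
  K_r=c_r\frD^{r/2}\Big[\big(\frI^{\frac{d+r}2}f\big)^{d+1}\Big]\qquad\text{almost everywhere on }E .
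\end{equation}
\end{theorem}

The condition $r\ge0$ is implicit in \cite{GW}, where derivatives of negative order are not defined.

\begin{remark}\label{rem:constant}
In \cite{GW} the constant is $2^{d+1}$ instead of $2^d$. This goes back to the Jacobian in \cite[Lemma 3.16]{GW} and does not affect $\PP_{f,\gamma,\nu}$. As a check, take $\nu=1$. Then \eqref{eq:K} reads $\gamma^{d+1}K_2=(M^{d+1})'/(2^dd!)$, and our formula gives $\alpha(f,\gamma,1)=\frac1{d!}\int_0^\infty e^{-m}m^d\dd m=1$. This is the required value, since the simplices tile space.
\end{remark}

\subsection{Proofs}

We first prove an integrated form of \eqref{eq:K}. The Gaussian integral \eqref{eq:gauss} below is the known moment formula for a weighted Gaussian simplex; see \cite{Mo} and the work of Randon-Furling and Zaporozhets cited there. Laplace inversion of Gaussian identities is used for a different problem in \cite{KZ}.

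\begin{lemma}\label{lm:laplace}
For $r>0$ and every measurable $f\ge0$ we have $\frI^{r/2}K_r=c_r\big(\frI^{(d+r)/2}f\big)^{d+1}$.
\end{lemma}

\begin{proof}
Let $\lambda_0,\dots,\lambda_d>0$ have sum $\lambda$. We claim that
\begin{equation}\label{eq:gauss}
  \int\Delta(y)^re^{-\sum_i\lambda_i\|y_i\|^2}\dd y=c_r\lambda^{r/2}\prod_{i=0}^d\lambda_i^{-(d+r)/2}.
\end{equation}
With $z_i=\sqrt{\lambda_i}\,y_i$ we have $d!\,\Delta(y)=|\det Z|\prod_i\lambda_i^{-1/2}$, where $Z$ has rows $(\sqrt{\lambda_i},z_i)$. The first column of $Z$ has length $\sqrt\lambda$. Under the density $\pi^{-d(d+1)/2}e^{-\sum_i\|z_i\|^2}$, the other $d$ columns are independent centred Gaussian vectors in $\RR^{d+1}$ with covariance $\frac12\mathrm{Id}$. Gram-Schmidt orthogonalization of the columns gives $(\det Z)^2=\lambda G_d\cdots G_1$, with independent Gamma variables $G_k$ of shape $k/2$ and rate $1$. Since $\EE G_k^{r/2}=\Gamma(\frac{k+r}2)/\Gamma(\frac k2)$, this proves \eqref{eq:gauss}.

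By definition, $(\frI^{r/2}K_r)(p)=\int\prod_if(p-s_i)\,\rho(\mathrm{d}s)$, where $\rho$ is the image of the measure
\[
  \Gamma(r/2)^{-1}t^{r/2-1}\Delta(y)^r\dd t\dd y\qquad(t>0)
\]
under the map $(t,y)\mapsto s=(t+\|y_i\|^2)_{i=0}^d$. The integral over $t$ contributes $\lambda^{-r/2}$ to the Laplace transform of $\rho$. By \eqref{eq:gauss}, this transform is therefore $c_r\prod_i\lambda_i^{-(d+r)/2}$. By uniqueness of Laplace transforms, $\rho$ has density $c_r\prod_i\big(s_i^{(d+r)/2-1}/\Gamma(\frac{d+r}2)\big)$ on $(0,\infty)^{d+1}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:typical}]
By Lemma \ref{lm:det} and (R2), the vertices $w$ correspond to the sets $\{x_0,\dots,x_d\}\subset\eta$ for which the solution $(w,p)$ of \eqref{eq:apex} satisfies $\eta\cap\Pi_1(w,p)=\emptyset$. The points $x_i$ themselves do not lie in $\Pi_1(w,p)$. So the Mecke formula and \eqref{eq:mean} give
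\begin{align*}
  Q_\nu(\cdot)=\frac{\gamma^{d+1}}{(d+1)!}\int&\ind\big(w\in[0,1]^d,\ \conv(v_0,\dots,v_d)-w\in\cdot\big)\\
  &\times e^{-M(p)}\Delta(v_0,\dots,v_d)^\nu\prod_{i=0}^df(h_i)\dd h_i\dd v_i .
\end{align*}
For fixed affinely independent nuclei, the map $(w,p)\mapsto(h_i)_i=(p-\|v_i-w\|^2)_i$ is a bijection of $\RR^{d+1}$. Its Jacobian matrix has rows $(2(v_i-w),1)$, so its determinant has absolute value $2^dd!\,\Delta(v_0,\dots,v_d)$. Make this substitution, put $y_i=v_i-w$, and integrate over $w\in[0,1]^d$. Only $p\in E$ contributes: for $p\ge b$ we have $M(p)=\infty$ by (F2), and to the left of $E$ the product vanishes. This proves the first two formulas.

For $r=0$, \eqref{eq:K} follows from \eqref{eq:polar}. Let $r>0$, $n:=\lceil r/2\rceil$ and $g:=\frI^{(d+r)/2}f$. The function $g$ is non-decreasing, and it is finite on $(-\infty,b)$ by \eqref{eq:lower}. On this interval Lemma \ref{lm:laplace} yields
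\[
  \frI^nK_r=c_r\frI^{n-r/2}\big[g^{d+1}\big]\le c_r\,g^d\,\frI^{d/2+n}f<\infty .
\]
By \eqref{eq:lower}, the iterated primitives $\frI^1K_r,\dots,\frI^nK_r$ are all finite there. Differentiating the equality $n$ times gives \eqref{eq:K}.
\end{proof}

\end{document}
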